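# A square-zero proof that the stable prime extension property implies flatness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hochster and Jeffries proved that a ring map $R\to S$ with the stable prime extension property is flat, provided that $R$ is reduced and each maximal ideal contains only finitely many minimal primes. We give a half-page proof from the definitions. A linear relation in $S$ produces an element of square zero in $D\otimes_R S$, for an explicit domain $D$, and right exactness of the tensor product does the rest. The proof needs only that primes extend to radical ideals.

## 1. The theorem and earlier work

Rings are commutative with identity, and all tensor products are over $R$. The zero ring counts as reduced, and the unit ideal counts as radical.

A ring map $R\to S$ has the *stable prime extension property* if, for every finite set $X$ of indeterminates and every prime $\mathfrak p$ of $R[X]$, the ideal $\mathfrak pS[X]$ is prime or the unit ideal.

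**Theorem A** (Hochster–Jeffries [HJ, Theorems 1.1 and 3.5]). *Let $R$ be a reduced ring in which every maximal ideal contains only finitely many minimal primes. If $R\to S$ has the stable prime extension property, then $S$ is flat over $R$.*

### Earlier proofs

For a domain $R$, the theorem follows from Picavet [Pi, Theorem 3.7], as noted in [HJ]. Hochster and Jeffries prove the domain case using an injectivity statement and a Rees algebra. They reach the general case through a lemma on intersections of extended ideals and a graded localization argument.

The shortest proof that I can assemble from the literature keeps their domain case and replaces the rest by the following gluing lemma [St, Tag 0522]: if $M/I_jM$ is flat over $R/I_j$ for $j=1,2$, then $M/(I_1\cap I_2)M$ is flat over $R/(I_1\cap I_2)$. Section 3 compares the present proof with both routes.

### What is new

We replace the whole argument for domains by one identity, equation (1) below. It applies directly to the given map $R\to S$, so no preliminary theory of the stable prime extension property is needed. It uses only the following hypothesis.

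> $(*)$ For every finite set $X$ of indeterminates and every prime $\mathfrak p$ of $R[X]$, the ideal $\mathfrak pS[X]$ is radical.

**Theorem B.** *Let $R$ be a reduced ring in which every maximal ideal contains only finitely many minimal primes. If $R\to S$ satisfies $(*)$, then $S$ is flat over $R$.*

Prime ideals and the unit ideal are radical, so Theorem B contains Theorem A. Its hypothesis is strictly weaker, as the diagonal map $R\to R\times R$ shows for any $R\neq0$.

### Credit

The use of right exactness below comes from the standard proof of the gluing lemma. Our test ring combines two rings used separately in [HJ], the Rees algebra and $R[X,Y]/(X^2-aY)$.

The principle that preserving reducedness under base change can force flatness is also older. A version for absolutely reduced maps is quoted in [PP, before Theorem 3.14], and to my recollection it goes back to Lazarus [La]. Condition $(*)$ tests only base changes to domains. By the example in [HJ, §4], it does not force flatness over an arbitrary reduced ring.

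I have not been able to consult the proofs in [La] and [Pi], so I claim no priority for the use of nilpotents as such. None of the cited results is used in the proofs below.

## 2. The proof

Assume $(*)$. Since $(R[X]/\mathfrak p)\otimes S=S[X]/\mathfrak pS[X]$, the ring $D\otimes S$ is reduced whenever $D$ is a finitely generated $R$-algebra that is a domain.

For an ideal $I$ of $R$, put
$$K(I)=\ker\,(I\otimes S\to S,\quad a\otimes s\mapsto as).$$
By the usual ideal criterion, $S$ is flat if and only if $K(I)=0$ for all $I$. An inclusion $J\subseteq I$ induces a map $K(J)\to K(I)$.

**Lemma.** *For every ideal $I$ and every prime $P$ of $R$, the map $K(I\cap P)\to K(I)$ is surjective.*

*Proof.* Let $z=\sum_{i=1}^n a_i\otimes s_i\in K(I)$, so that $\sum_i a_is_i=0$. The same sum defines an element of $K((a_1,\dots,a_n))$ that maps to $z$, so we may assume $I=(a_1,\dots,a_n)$.

Write bars for reduction modulo $P$, and consider the domain
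$$D=\bar R[\bar a_1t,\dots,\bar a_nt,\ \bar a_1t^2,\dots,\bar a_nt^2]\ \subseteq\ \bar R[t].$$
In $D$ we have $(\bar a_it)(\bar a_jt)=a_i\cdot(\bar a_jt^2)$. Hence, in $D\otimes S$,
$$\Big(\sum_i \bar a_it\otimes s_i\Big)^2=\sum_j \bar a_jt^2\otimes s_j\Big(\sum_i a_is_i\Big)=0. \tag{1}$$
As $D\otimes S$ is reduced, $\sum_i\bar a_it\otimes s_i=0$.

Taking the coefficient of $t$ is an $R$-linear map $D\to\bar I=I/(I\cap P)$. Applying it gives $\sum_i\bar a_i\otimes s_i=0$ in $\bar I\otimes S$. By exactness of
$$(I\cap P)\otimes S\longrightarrow I\otimes S\longrightarrow\bar I\otimes S,$$
the element $z$ is the image of some $z'\in(I\cap P)\otimes S$. Since $z'$ and $z$ have the same image in $S$, we have $z'\in K(I\cap P)$. ∎

*Proof of Theorem B, and hence of Theorem A.* Let $I$ be an ideal and $\mathfrak m$ a maximal ideal of $R$. Let $P_1,\dots,P_h$ be the minimal primes contained in $\mathfrak m$, and put $J=I\cap P_1\cap\dots\cap P_h$. Applying the Lemma $h$ times shows that $K(J)\to K(I)$ is surjective.

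The ideal $J_{\mathfrak m}$ lies in every minimal prime of the reduced ring $R_{\mathfrak m}$, so it is zero. Since $K(J)\subseteq J\otimes S$, we get $K(J)_{\mathfrak m}=0$, and therefore $K(I)_{\mathfrak m}=0$. This holds for every $\mathfrak m$, so $K(I)=0$. ∎

The proof is complete. The remaining sections are not needed for it.

## 3. Comparison with the earlier arguments

The domain case in [HJ] has three steps.

1. Reduce to a local homomorphism and show that it is injective. For this, one proves that $X^2-aY$ generates a prime ideal when $a\ne0$ [HJ, Proposition 3.3].
2. Apply the hypothesis a second time, to the Rees algebra. Then $R[It]\otimes S$ is a domain containing $R$, so $I\otimes S$ is torsion-free.
3. Pass to the fraction field to see that $K(I)$ is torsion, and hence zero.

For several minimal primes, [HJ] also uses a relation-lifting lemma on intersections of extended ideals (Lemma 3.2), a lemma on nonzerodivisors in graded rings (Lemma 3.4), localization at homogeneous maximal ideals, and the total quotient ring. The shorter route through the gluing lemma avoids these four tools, but it still needs steps 1–3 and a proof of that lemma.

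In Section 2, identity (1) replaces steps 1–3, and one application of right exactness is all that remains of the gluing lemma. There is no injectivity statement, torsion argument or fraction field. No ideal has to be proved prime, because $D$ is given as a subring of a domain. The hypothesis is invoked at one place and is never transferred to another ring map.

The degree-two generators of $D$ are what make this possible. Take $R=k[a]$ with $k$ a field, $I=(a)$ and $S=R/(a)$. Then $K(I)\neq0$, yet $R[at]\otimes S\cong k[X]$ is a domain. So the Rees algebra does not detect this failure of flatness, which is why step 1 was needed. By contrast,
$$R[at,at^2]\otimes S\;\cong\; \big(R[X,Y]/(X^2-aY)\big)\otimes S\;\cong\; k[X,Y]/(X^2),$$
and the generator $a\otimes1$ of $K(I)$ appears as the nilpotent $X$. Identity (1) does the same for a relation of any length.

## 4. A by-product: infinitely many minimal primes

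The condition on minimal primes cannot simply be dropped [HJ, §4], but the Lemma allows it to be relaxed.

**Proposition C.** *Let $R$ be reduced. Suppose that, for every maximal ideal $\mathfrak m$, the set $Z_{\mathfrak m}$ of minimal primes contained in $\mathfrak m$ is countable and quasi-compact in the Zariski topology. If $R\to S$ satisfies $(*)$, then $S$ is flat over $R$.*

*Proof.* Fix an ideal $I_0$, an element $z_0\in K(I_0)$ and a maximal ideal $\mathfrak m$. List $Z_{\mathfrak m}$ as $P_1,P_2,\dots$, allowing repetitions. A tensor is a finite sum, so the Lemma inductively gives finitely generated ideals $I_n\subseteq I_{n-1}\cap P_n$ and elements $z_n\in K(I_n)$ mapping to $z_{n-1}$.

Since $R_{P_n}$ is a field and $I_n\subseteq P_n$ is finitely generated, some $c_n\notin P_n$ annihilates $I_n$. The open sets $\{P: c_n\notin P\}$ cover $Z_{\mathfrak m}$, so for some $N$ those with $n\le N$ already cover it.

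Each of $c_1,\dots,c_N$ annihilates $I_N$. Hence $I_N$ lies in every member of $Z_{\mathfrak m}$, and $(I_N)_{\mathfrak m}=0$. As $z_0$ is the image of $z_N$, it vanishes in $K(I_0)_{\mathfrak m}$. This holds for every $\mathfrak m$, so $z_0=0$. ∎

**Example.** Let $C$ be the ring of eventually constant sequences in a field $k$. It is reduced and zero-dimensional, with countably infinite spectrum. Put $A=k+tC[t]$ and $\mathfrak m=tC[t]$.

The element $t$ is a nonzerodivisor of $A$, and $A[1/t]=C[t,t^{-1}]$. So the minimal primes of $A$ are the ideals $t\mathfrak q[t]$ for $\mathfrak q\in\operatorname{Spec}C$, and they all lie in $\mathfrak m$. They form a quasi-compact set, because $\mathfrak q\mapsto t\mathfrak q[t]$ is continuous. Thus Proposition C applies to the reduced local ring $A_{\mathfrak m}$, while Theorem A does not.
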